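\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[linesnumbered, ruled]{algorithm2e}
\usepackage{hyperref}

\title{Node Connectivity Augmentation via Local Search on Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\lst}{\mathtt{list}}

\begin{document}

\maketitle

\begin{abstract}
A basic task in network design is to protect a connected network against the failure of a single node by adding as few links as possible from a given set. Angelidakis, Hyatt-Denesik, and Sanit\`a (2021) gave a $1.892$-approximation algorithm for this problem, and Hyatt-Denesik, Jabal Ameli, and Sanit\`a (2022) refined the analysis to $1.8596$. Both proofs go through a reduction to Steiner Tree, the iterative randomized rounding of a linear program, and the construction of a witness tree.

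In this work, we give a short and self-contained proof that a $1.892$-approximation exists. The same proof gives a deterministic $(3/2+\varepsilon)$-approximation for every fixed $\varepsilon>0$. The algorithm is a local search with the potential function that Traub and Zenklusen used for edge-connectivity. We store the current solution as an ordered list, which reduces the analysis to a counting argument. The only outside fact we need is that the blocks of a connected graph form a tree.
\end{abstract}

\section{Introduction}

Connectivity Augmentation is a central problem of survivable network design. We are given a graph and a set of candidate edges, called \emph{links}, and we want to raise the connectivity of the graph by one using few links. For \emph{edge}-connectivity, the problem reduces to Tree Augmentation or Cactus Augmentation, and both admit a $1.393$-approximation~\cite{CTZ}. Less is known about \emph{node}-connectivity, even in the first nontrivial case, which is the subject of this paper.

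\begin{definition}[1-Node-CAP]
The input is a connected graph $G=(V,E)$ and a set of links $L\subseteq\binom{V}{2}$. A set $F\subseteq L$ is \emph{feasible} if $G+F\coloneqq(V,E\cup F)$ is $2$-node-connected. The task is to find a feasible set of minimum size.
\end{definition}

The special case in which $G$ is a tree is called Block-Tree Augmentation (Block-TAP). For a long time, the best ratio for both problems was $2$~\cite{FJ,KT}. Nutov~\cite{Nutov2conn} obtained $1.91$ for Block-TAP by reducing it to the Steiner Tree instances studied by Byrka, Grandoni, and Jabal Ameli~\cite{BGA}. Angelidakis, Hyatt-Denesik, and Sanit\`a~\cite{AHS} then proved that 1-Node-CAP has a $1.892$-approximation. Hyatt-Denesik, Jabal Ameli, and Sanit\`a~\cite{HJS} lowered this to $1.8596$, which is the best earlier bound that we know of.

The proof in~\cite{AHS} has four stages: a reduction to Node Steiner Tree, a decomposition theorem in the style of Borchers and Du~\cite{BD}, the iterative randomized rounding of Byrka et al.~\cite{BGRS}, and the construction of a witness tree for which a sum of harmonic numbers is small. The proof in~\cite{HJS} keeps the first three stages and refines the fourth.

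\paragraph{Our results and techniques.} We prove the main theorem of~\cite{AHS}, with a better ratio, by a direct argument that needs none of this machinery.

\begin{theorem}\label{thm:main}
For every fixed integer $k\geq 1$, 1-Node-CAP has a deterministic polynomial-time algorithm with approximation ratio $\frac32+\frac{5}{2k}$. In particular, $k=7$ gives the ratio $\frac{13}{7}<1.892$.
\end{theorem}

\begin{corollary}\label{cor:eps}
For every fixed $\varepsilon>0$, both 1-Node-CAP and Block-TAP admit a $(3/2+\varepsilon)$-approximation.
\end{corollary}

The corollary also improves on the ratio $1.8\bar{3}+\varepsilon$ for leaf-adjacent Block-TAP~\cite{AHS} and on the ratio $5/3$ for leaf-to-leaf Block-TAP~\cite{NutovAug}.

Our starting point is the local search of Traub and Zenklusen~\cite{TZlocal} for weighted Tree Augmentation. There, each link of the current solution has one or two witnesses, and it is discarded once it has lost them all. Its cost is split evenly among its witnesses, and the potential counts a link with two witnesses $3/2$ times. We take this accounting from~\cite{TZlocal}, whose potential was in turn inspired by Goemans et al.~\cite{GORZ}. In~\cite{TZlocal}, a witness is a path of the tree, and it is dropped when new links cover the whole path. Improving steps are then provided by a decomposition theorem and a dynamic program~\cite{TZgreedy}. For node-connectivity, however, covering the tree is not enough. If $G$ is a star, the links must form a connected graph on its leaves.

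The new ingredient is a different certificate of feasibility, which we call a \emph{witness list}. The links are kept in an order, much as in an ear decomposition, and a witness is a single block of $G$, which we call a \emph{mark}. A connected set of new links is inserted right after the first link with a mark that it touches. Every later mark that it touches can then be erased. Since a mark is a single block, it cannot be split between two pieces of an optimal solution. It is therefore enough to cut an optimal solution into connected pieces of constant size, and improving steps can be found by enumeration.

\paragraph{Related work.} Two more ideas that we use come from Nutov. In~\cite{Nutov2conn}, following Basavaraju et al.~\cite{BFGMRS}, he characterized feasibility by the connectivity of an intersection graph of links. Our Lemma~\ref{lem:connected} is a version of one direction of this characterization. In~\cite{NutovAug}, he used the endpoints of a known solution as terminals in a greedy algorithm, and analyzed it by cutting a tree into pieces with a constant loss per piece, as we do in Lemma~\ref{lem:global}. Combined with a Steiner Tree algorithm, this gave the ratio $1.942$ for Block-TAP.

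Traub and Zenklusen~\cite{TZcap} extended their $(3/2+\varepsilon)$-approximation to weighted Cactus Augmentation. We do not treat link weights here, nor Cactus Augmentation, for which the bound of~\cite{AHS} is weaker than that of~\cite{CTZ}. For higher node-connectivity, Belgi and Nutov~\cite{BN} recently obtained a constant ratio.

\paragraph{Organization of material.} Section~\ref{sec:lists} defines witness lists and shows that they certify feasibility. Section~\ref{sec:algorithm} describes the algorithm. Section~\ref{sec:analysis} bounds the size of a local optimum and proves Theorem~\ref{thm:main}.

\section{From Connectivity Augmentation to witness lists}\label{sec:lists}

We assume that $G+L$ is $2$-node-connected and that $G$ is not, since otherwise the instance is infeasible or trivial.

\subsection{Links as paths of blocks}

A \emph{block} of $G$ is a maximal $2$-node-connected subgraph, or a bridge with its two endpoints. Let $\B$ be the set of blocks, and let $T$ be the bipartite graph on $V\cup\B$ that joins each block to the nodes it contains. This is the usual block-cut tree (see~\cite[Section~3.1]{Diestel}) with the non-cut nodes attached as leaves, so $T$ is a tree. We root it at an arbitrary block $B_0$. Every block counts as its own ancestor.

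For $c\in V$, we call the components of $T-c$ the \emph{branches at $c$}. Each branch contains exactly one block adjacent to $c$, and at least one node of $V$. Every edge of $G$ lies in a block, and every block stays connected when $c$ is removed. Hence two nodes are in the same component of $G-c$ if and only if they are in the same branch at $c$.

For a link $\ell$, let $P(\ell)$ be the set of blocks on the path of $T$ between the endpoints of $\ell$. The first and the last block on this path are the \emph{end blocks} of $\ell$; they may coincide. For $C\subseteq L$, let $P(C)\coloneqq\bigcup_{\ell\in C}P(\ell)$.

\begin{observation}\label{obs:paths}
The following hold for every link $\ell$.
\begin{enumerate}
\item[(i)] Every block of $P(\ell)$ is an ancestor of an end block of $\ell$.
\item[(ii)] If $P(\ell)$ meets two different branches at $c$, then $\ell$ has one endpoint in each of them.
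\end{enumerate}
\end{observation}

Indeed, a path in a rooted tree consists of ancestors of its two ends, which gives (i). In (ii), the path of $\ell$ passes through $c$, and on either side of $c$ it stays in one branch.

We say that two links $\ell,\ell'$ are \emph{adjacent} if $P(\ell)\cap P(\ell')\neq\emptyset$. A nonempty set of links is \emph{connected} if it induces a connected graph under this adjacency.

\begin{lemma}[cf.~\cite{Nutov2conn}]\label{lem:connected}
If $F$ is feasible, then $F$ is connected and $P(F)=\B$.
\end{lemma}

\begin{proof}
Let $C$ be a maximal connected subset of $F$. By maximality, every $\ell\in F$ with $P(\ell)\cap P(C)\neq\emptyset$ belongs to $C$. So it suffices to show that $P(C)=\B$.

Suppose not. Since $T$ is connected, some node $c$ lies both in a block of $P(C)$ and in a block outside $P(C)$. Color a branch at $c$ red if its block adjacent to $c$ is in $P(C)$, and blue otherwise. Both colors occur and $(G+F)-c$ is connected, so some $\ell\in F$ joins a red branch to a blue branch. Then $P(\ell)$ contains the block adjacent to $c$ in each of these two branches. The red block shows that $\ell\in C$. Hence the blue block is in $P(C)$, a contradiction.
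\end{proof}

\subsection{Witness lists}

\begin{definition}[Witness list]\label{def:list}
Consider a sequence of pairs $(\ell_1,M_1),\dots,(\ell_m,M_m)$, where $\ell_i\in L$ and $M_i$ is a nonempty set of end blocks of $\ell_i$, called the \emph{marks} of the pair. Links and marks may be repeated in different pairs. Set $M_0\coloneqq\{B_0\}$, and for $0\leq i\leq m$ let
\begin{equation*}
A_i\coloneqq\{B\in\B:\ B\textrm{ is an ancestor of a block in }M_0\cup\dots\cup M_i\}
\end{equation*}
be the set of blocks \emph{reached} after $i$ pairs. The sequence is a \textbf{witness list} if
\begin{enumerate}
\item[(a)] $P(\ell_i)\cap A_{i-1}\neq\emptyset$ for $i=1,\dots,m$, and
\item[(b)] $A_m=\B$.
\end{enumerate}
\end{definition}

Informally, the first $i$ links merge all the blocks of $A_i$ with the root block.

\begin{lemma}\label{lem:feasible}
The set $F$ of links that appear in a witness list is feasible.
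\end{lemma}

\begin{proof}
Suppose that $(G+F)-c$ is disconnected for some $c\in V$. Each of its components consists of the nodes of one or more branches at $c$. Choose a component $X$ that does not use the branch of $B_0$, and let $\X\neq\emptyset$ be the set of blocks in the branches of $X$. These branches are subtrees rooted at children of $c$, so a block with an ancestor in $\X$ is itself in $\X$.

By (b), there is a smallest $i$ with $A_i\cap\X\neq\emptyset$, and $i\geq1$ because $A_0=\{B_0\}$. Then some block of $M_i\subseteq P(\ell_i)$ has an ancestor in $\X$, and so lies in $\X$. By (a), $P(\ell_i)$ also contains a block of $A_{i-1}$, which is not in $\X$. By Observation~\ref{obs:paths}(ii), $\ell_i$ joins $X$ to another component of $(G+F)-c$, a contradiction.
\end{proof}

\section{The local search algorithm}\label{sec:algorithm}

Let $C$ be a connected set of links and let $B\in P(C)$. Order $C$ so that the first link $\ell$ has $B\in P(\ell)$ and every other link is adjacent to an earlier one. Give each link all its end blocks as marks, and call the resulting sequence $\lst(C,B)$. By Observation~\ref{obs:paths}(i), once such a pair has appeared in a sequence, all blocks on the path of its link are reached. Together with Lemma~\ref{lem:connected}, this shows that $\lst(L,B_0)$ is a witness list. It will be our initial solution.

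Now take a witness list $(\ell_1,M_1),\dots,(\ell_m,M_m)$ and a connected set $C\subseteq L$ such that $P(C)$ meets $M_0\cup\dots\cup M_m$. The \emph{exchange with $C$} is the following operation.
\begin{enumerate}
\item Find the smallest $j\geq0$ with $M_j\cap P(C)\neq\emptyset$, and pick $B\in M_j\cap P(C)$.
\item For every $i>j$, replace $M_i$ by $M_i\setminus P(C)$, and delete the pair if it has no marks left.
\item Insert $\lst(C,B)$ right after the $j^{\mathrm{th}}$ pair (at the front, if $j=0$).
\end{enumerate}

\begin{lemma}\label{lem:exchange}
An exchange turns a witness list into a witness list.
\end{lemma}

\begin{proof}
The first $j$ pairs do not change. The first inserted link satisfies (a) because $B\in A_j$. Every other inserted link shares a block with an earlier inserted link, and this block is already reached, so it satisfies (a) too.

After the inserted pairs, all blocks of $P(C)$ and their ancestors are reached. This includes everything that was reached through an erased mark. Thus every block that used to be reached before a surviving pair $i>j$ is still reached before it, and every block is still reached at the end. This gives (a) for the remaining pairs, as well as (b).
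\end{proof}

The \emph{potential} of a witness list is its number of pairs plus its number of marks,
\begin{equation*}
\Phi\coloneqq\sum_{i=1}^m\bigl(1+|M_i|\bigr).
\end{equation*}
The change of $\Phi$ in an exchange does not depend on the choice of $B$ or on the order of $C$. Algorithm~\ref{alg:local} performs small exchanges for as long as they lower the potential.

\begin{algorithm}[ht]
Start with the witness list $\lst(L,B_0)$\;
\While{there is a connected set $C\subseteq L$ with $|C|\leq 2k$ whose exchange decreases $\Phi$}
{Perform the exchange with $C$\;}
Return the set of links that appear in the list\;
\caption{Local search for 1-Node-CAP with parameter $k$}
\label{alg:local}
\end{algorithm}

\section{Bounding the size of a local optimum}\label{sec:analysis}

Let $(\ell_1,M_1),\dots,(\ell_m,M_m)$ be the final list of Algorithm~\ref{alg:local}. Let each pair spread a weight of $2$ evenly over its marks. A set of blocks $\X$ then has weight
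\begin{equation*}
w(\X)\coloneqq\sum_{i=1}^m\frac{2\,|M_i\cap\X|}{|M_i|},
\end{equation*}
and in particular $w(\B)=2m$. We bound $w(P(C))$ first for small connected sets $C$, and then for large ones.

\subsection{The weight of a connected set of links}

\begin{lemma}\label{lem:local}
If $C\subseteq L$ is connected and $|C|\leq 2k$, then $w(P(C))\leq 3|C|+2$. If moreover $B_0\in P(C)$, then $w(P(C))\leq 3|C|$.
\end{lemma}

\begin{proof}
We may assume that $w(P(C))>0$, so that the exchange with $C$ is defined. Let $j$ be the index found in its first step. Each pair contributes $0$, $1$ or $2$ to $w(P(C))$, and the pairs $i<j$ contribute $0$. A pair $i>j$ that contributes $1$ loses one of its two marks, which lowers $\Phi$ by $1$. A pair $i>j$ that contributes $2$ is deleted, which lowers $\Phi$ by at least $2$.

Only the $j^{\mathrm{th}}$ pair is unaccounted for, so the second step lowers $\Phi$ by at least $w(P(C))-2$. If $B_0\in P(C)$, then $j=0$ and it lowers $\Phi$ by at least $w(P(C))$. The third step raises $\Phi$ by at most $3|C|$. Since the algorithm has stopped, the exchange does not decrease $\Phi$, and both bounds follow.
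\end{proof}

\begin{lemma}\label{lem:global}
If $S\subseteq L$ is connected and $B_0\in P(S)$, then $w(P(S))\leq\left(3+\frac5k\right)|S|$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $|S|\leq 2k$, then Lemma~\ref{lem:local} applies. Otherwise, take a spanning tree of the adjacency graph on $S$, rooted at a link whose path contains $B_0$. Let $\ell$ be a deepest link of this tree with at least $k$ proper descendants. The subtree of each child of $\ell$ has at most $k$ links. Collect these subtrees one at a time until their union $D$ has at least $k$ links, so that $k\leq|D|\leq 2k-1$.

The set $D\cup\{\ell\}$ is connected and has at most $2k$ links, so Lemma~\ref{lem:local} gives
\begin{equation*}
w(P(D))\leq w(P(D\cup\{\ell\}))\leq 3|D|+5\leq\left(3+\frac5k\right)|D|.
\end{equation*}
The set $S\setminus D$ is connected and contains the root link, so $w(P(S\setminus D))\leq\left(3+\frac5k\right)|S\setminus D|$ by induction. As $P(S)=P(D)\cup P(S\setminus D)$, adding the two bounds proves the lemma.
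\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The potential is a nonnegative integer that starts at no more than $3|L|$, so Algorithm~\ref{alg:local} performs at most $3|L|$ exchanges. Each test of the loop condition tries at most $|L|^{2k}$ sets $C$. Hence the running time is polynomial for fixed $k$.

By Lemmas~\ref{lem:exchange} and~\ref{lem:feasible}, the returned set $F$ is feasible. Let $F^*$ be an optimal solution. By Lemma~\ref{lem:connected}, $F^*$ is connected and $P(F^*)=\B$. Lemma~\ref{lem:global} now gives
\begin{equation*}
|F|\leq m=\frac{w(\B)}{2}=\frac{w(P(F^*))}{2}\leq\left(\frac32+\frac{5}{2k}\right)|F^*|.\qedhere
\end{equation*}
\end{proof}

Corollary~\ref{cor:eps} follows by taking $k=\lceil 5/(2\varepsilon)\rceil$.

\begin{thebibliography}{99}

\bibitem{AHS}
H.~Angelidakis, D.~Hyatt-Denesik, and L.~Sanit\`a.
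Node connectivity augmentation via iterative randomized rounding.
\emph{Mathematical Programming}, 2023. arXiv:2108.02041.

\bibitem{BFGMRS}
M.~Basavaraju, F.~V. Fomin, P.~A. Golovach, P.~Misra, M.~S. Ramanujan, and S.~Saurabh.
Parameterized algorithms to preserve connectivity.
In \emph{ICALP}, 2014.

\bibitem{BN}
A.~Belgi and Z.~Nutov.
Constant-factor approximation algorithms for minimum-cost $k$-node-connectivity augmentation.
arXiv:2611.35858, 2026.

\bibitem{BD}
A.~Borchers and D.-Z. Du.
The $k$-Steiner ratio in graphs.
\emph{SIAM Journal on Computing}, 26(3), 1997.

\bibitem{BGA}
J.~Byrka, F.~Grandoni, and A.~Jabal Ameli.
Breaching the 2-approximation barrier for connectivity augmentation: a reduction to Steiner tree.
In \emph{STOC}, 2020. arXiv:1911.02259.

\bibitem{BGRS}
J.~Byrka, F.~Grandoni, T.~Rothvo{\ss}, and L.~Sanit\`a.
Steiner tree approximation via iterative randomized rounding.
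\emph{Journal of the ACM}, 60(1), 2013.

\bibitem{CTZ}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger approaches.
In \emph{STOC}, 2021. arXiv:2012.00086.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{FJ}
G.~N. Frederickson and J.~J\'aJ\'a.
Approximation algorithms for several graph augmentation problems.
\emph{SIAM Journal on Computing}, 10(2), 1981.

\bibitem{GORZ}
M.~X. Goemans, N.~Olver, T.~Rothvo{\ss}, and R.~Zenklusen.
Matroids and integrality gaps for hypergraphic Steiner tree relaxations.
In \emph{STOC}, 2012.

\bibitem{HJS}
D.~Hyatt-Denesik, A.~Jabal Ameli, and L.~Sanit\`a.
Finding almost tight witness trees.
In \emph{ICALP}, 2023. arXiv:2211.12431.

\bibitem{KT}
S.~Khuller and R.~Thurimella.
Approximation algorithms for graph augmentation.
\emph{Journal of Algorithms}, 14(2), 1993.

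\bibitem{Nutov2conn}
Z.~Nutov.
2-node-connectivity network design.
arXiv:2002.04048, 2020.

\bibitem{NutovAug}
Z.~Nutov.
Approximation algorithms for connectivity augmentation problems.
arXiv:2009.13257, 2020.

\bibitem{TZgreedy}
V.~Traub and R.~Zenklusen.
A better-than-2 approximation for weighted tree augmentation.
In \emph{FOCS}, 2021. arXiv:2104.07114.

\bibitem{TZlocal}
V.~Traub and R.~Zenklusen.
Local search for weighted tree augmentation and Steiner tree.
In \emph{SODA}, 2022. arXiv:2107.07403.

\bibitem{TZcap}
V.~Traub and R.~Zenklusen.
A $(1.5+\varepsilon)$-approximation algorithm for weighted connectivity augmentation.
In \emph{STOC}, 2023. arXiv:2209.07860.

\end{thebibliography}

\end{document}
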